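\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short way from Gumbel to Tracy-Widom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson found a family of determinantal processes whose last particle passes from the Gumbel law to the Tracy-Widom law, and obtained it at the edge of the grand canonical Moshe-Neuberger-Shapiro model. We prove these results without asymptotics for Hermite polynomials or for the Airy function. The correlation kernel is an average of explicit Gaussians against a fixed weight, and the limit can be taken inside the average. The computation also corrects the original centring by a constant shift. Finally we shorten the proof of the companion result, the Tracy-Widom plus Gaussian limit for deformed GUE, and weaken its moment condition.
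\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

The largest of many independent Gaussians has Gumbel fluctuations, and the largest eigenvalue of a GUE matrix has Tracy-Widom fluctuations. The main result of Johansson's paper \cite{J} is that the model of Moshe, Neuberger and Shapiro \cite{MNS} passes from one behaviour to the other: its edge scaling limit is a family of determinantal processes with these two laws at its ends. A second result is that deformed GUE behaves differently. We will prove both, using nothing that is proved in \cite{J}. Our references to that paper are to the arXiv version of October 2005.

The kernel of the MNS-model is a series in Hermite functions. In \cite{J} the series is cut into three ranges. These are treated with the Plancherel-Rotach asymptotics of \cite{DKMVZ}, a uniform bound for Hermite functions, and a Riemann sum approximation. Liechty and Wang \cite{LW}, who treat a fixed number of particles, also estimate the series range by range. Here we will sum the series exactly, by Mehler's formula at complex time. After that we need only the Taylor expansion of $\tanh$ and the Cauchy-Schwarz inequality.

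The ingredients have a history. Writing the Fermi factor as an integral of exponentials is an old device in physics, \cite{SW}, and it is applied to the harmonic trap in \cite{ZBSB}. A related integral appears for a discrete model in \cite{BB}. Closest to our argument is the work of Dean, Le Doussal, Majumdar and Schehr \cite{D1}, \cite{D2}, who find edge kernels by expanding the propagator for short times inside a Laplace inversion, without error estimates. Our observation is that at positive temperature the resulting integral is dominated by its value at one real time, so that no further estimate is needed. At zero temperature, Bornemann \cite{Bo} avoids Hermite asymptotics in another way, and obtains strong convergence of operators.

The edge of deformed GUE has also been studied by steepest descent in \cite{Sh} and \cite{WY}, and by comparison of Green functions in \cite{LS}. For this model we keep the outline of \cite{J}: the truncation, the centring and the diagonal contours are taken from there. The gain is that one inequality for a normalized product replaces the localization, the remainder estimates and the separate tail analysis.

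\subsection{The Gumbel and Tracy-Widom distributions}

For a kernel $K$ write
\begin{equation}\label{fred}
\det(I-K)_{L^2(t,\infty)}=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{(t,\infty)^k}\det(K(x_i,x_j))_{i,j=1}^k\,d^kx .
\end{equation}
Our kernels will satisfy, with some $C,c>0$,
\begin{equation}\label{dom}
|K(x,y)|\le Ce^{-c(x+y)},\qquad x,y\ge t.
\end{equation}
Hadamard's inequality then bounds the integrand in (\ref{fred}) by $k^{k/2}C^ke^{-2c\sum x_i}$. This has two standard consequences. First, a determinantal process with kernel $K$ has finitely many points in $(t,\infty)$, and by inclusion-exclusion (\ref{fred}) is the probability that it has none. Second, (\ref{fred}) is continuous under pointwise convergence of kernels that satisfy (\ref{dom}) with the same constants.

The Gumbel distribution is $F_G(t)=\exp(-e^{-t})$. The Tracy-Widom distribution \cite{TW} is the continuous distribution function $F_{TW}(t)=\det(I-K_{\text{Airy}})_{L^2(t,\infty)}$, where
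\[
K_{\text{Airy}}(x,y)=\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr .
\]
The Poisson process with density $e^{-x}$ corresponds to the kernel $K_{\text{ext}}(x,y)$ that equals $e^{-x}$ for $x=y$ and $0$ otherwise. For this kernel the series (\ref{fred}) sums to $F_G(t)$.

\subsection{The interpolating process}

For $\alpha>0$ let
\[
M_\alpha(x,y)=\int_{-\infty}^\infty\frac{e^{\alpha r}}{1+e^{\alpha r}}\Ai(x+r)\Ai(y+r)\,dr,
\qquad F_\alpha(t)=\det(I-M_\alpha)_{L^2(t,\infty)} .
\]
The following statement collects Proposition 1.1 and Theorems 1.2 and 1.3 of \cite{J}. We prove it in section \ref{s2}.

\begin{theorem}\label{thmA}
The kernel $M_\alpha$ is trace class on every $L^2(t,\infty)$. It defines a determinantal process, whose last particle has distribution function $F_\alpha$. Put $\ell_\alpha(u)=\alpha^{-1}(u-\frac12\log(4\pi\alpha^3))$. Then, for all real $u,v$,
\begin{align}
\alpha^{-1}M_\alpha(\ell_\alpha(u),\ell_\alpha(v))&\to K_{\text{\rm ext}}(u,v),& F_\alpha(\ell_\alpha(u))&\to F_G(u)&&\text{as }\alpha\to0+,\label{toG}\\
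M_\alpha(u,v)&\to K_{\text{\rm Airy}}(u,v),& F_\alpha(u)&\to F_{TW}(u)&&\text{as }\alpha\to\infty.\label{toTW}
\end{align}
\end{theorem}

\subsection{The MNS-model}

Let $\mu,\lambda>0$ and $q=e^{-\mu}$. In the grand canonical MNS-model the number $k$ of eigenvalues is random, and a configuration has weight $\det(L(x_i,x_j))\,d^kx/k!$, where
\[
L(x,y)=\frac{\lambda\sqrt q}{(1-q)\sqrt\pi}\exp\Big(-\frac{x^2+y^2}2-\frac{q(x-y)^2}{(1-q)^2}\Big).
\]
Let $h_n$ be the orthonormal Hermite polynomials for the weight $e^{-x^2}$, and set
\[
\beta^2=\frac{1+q}{1-q}=\coth\frac\mu2,\qquad
\psi_n(x)=\sqrt\beta\,h_n(\beta x)e^{-\beta^2x^2/2},\qquad \theta_n=\lambda q^{n+1/2}.
\]
By Mehler's formula, (\ref{mehler}) below with $s=1$, the operator $L$ has eigenfunctions $\psi_n$ and eigenvalues $\theta_n$. For bounded $g$ we therefore have
\[
\mathbb E\prod_j(1+g(x_j))=\frac{\det(I+(1+g)L)}{\det(I+L)}=\det(I+gL(I+L)^{-1}).
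\]
Thus the process is determinantal with kernel
\[
K_\lambda(x,y)=\sum_{n=0}^\infty\frac{\theta_n}{1+\theta_n}\psi_n(x)\psi_n(y).
\]
The main theorem, which is proved in section \ref{s3}, identifies its edge limit.

\begin{theorem}\label{thmB}
Fix $\alpha>0$ and take $\mu=\alpha N^{-1/3}$, $\lambda=e^{\alpha N^{2/3}}-1$. Put
\[
\delta_N=\frac{\sqrt\alpha}{2N^{1/3}},\qquad
x_N(\xi)=\sqrt\alpha N^{1/3}+\delta_N\Big(\xi-\frac{\alpha^2}{12}\Big).
\]
Then
\begin{equation}\label{main}
\lim_{N\to\infty}\delta_NK_\lambda(x_N(\xi),x_N(\eta))=M_\alpha(\xi,\eta),
\end{equation}
uniformly on compact sets. Moreover, $\mathbb P[\text{\rm no eigenvalue exceeds }x_N(t)]\to F_\alpha(t)$ for every $t$.
\end{theorem}

\begin{remark}
The limit (\ref{main}) is Theorem 1.10 of \cite{J}, which is printed without the term $\alpha^2/12$. That term is necessary. Without it, (\ref{main}) shows that the limit is $M_\alpha(\xi+\alpha^2/12,\eta+\alpha^2/12)$, and $M_\alpha(x,x)$ is strictly decreasing in $x$. The discrepancy comes from the expansion
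\[
\beta\sqrt\alpha N^{1/3}=\sqrt{2N}+\frac{\alpha^2/12}{\sqrt2N^{1/6}}+O(N^{-5/6}),
\]
whose second term is counted as $O(N^{-1/3})$ in \cite{J}. No shift arises if one works in the variable $\beta x$, as is done, up to a constant factor, in \cite{LW}.
\end{remark}

\subsection{The deformed GUE model}

Let $V$ be an $N\times N$ Hermitian matrix with density proportional to $e^{-\Tr V^2}$. Fix $\alpha>0$, and let $\lambda_{\max}$ be the largest eigenvalue of
\begin{equation}\label{def}
\diag(y_1,\dots,y_N)+\sqrt{2S}\,V,\qquad S=\alpha^2N^{-2/3}.
\end{equation}
The $y_j$ are independent of each other and of $V$, and have a common law $\nu$ with mean $0$ and variance $\sigma^2$. We assume that there are cut-offs $T_N>0$ with
\begin{equation}\label{cut}
T_N=o(N^{1/6}),\qquad N\nu(|y|>T_N)\to0 .
\end{equation}
In \cite{J} the seventh moment is finite and $T_N=N^\epsilon$ with $1/7<\epsilon<1/6$, so (\ref{cut}) holds. A finite sixth moment is enough, since it gives $N\nu(|y|>cN^{1/6})\to0$ for each $c>0$.

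Let $\nu_N$ be $\nu$ conditioned on $[-T_N,T_N]$, and let $\rho=\alpha N^{1/6}$. Define $w_c>T_N$ and $R(N)$ by
\begin{equation}\label{wc}
\rho^2\int\frac{d\nu_N(y)}{(w_c-y)^2}=1,\qquad R(N)=w_c+\rho^2\int\frac{d\nu_N(y)}{w_c-y}.
\end{equation}
The left side of the first equation decreases strictly in $w_c$. Once $\rho>2T_N$, it is at least $1$ at $\rho-T_N$ and at most $1$ at $\rho+T_N$. Hence $w_c$ exists, $|w_c-\rho|\le T_N$, and $R(N)\sim2\alpha N^{1/6}$. This is the centring of \cite[(5.11)]{J}, where the last prefactor should have $w_c^2$ in its denominator; compare \cite{WY}. The next result contains Theorem 1.11 of \cite{J} and is proved in section \ref{s4}.

\begin{theorem}\label{thmC}
Under (\ref{cut}), $\sqrt N(\lambda_{\max}-R(N))/\alpha$ converges in distribution to the sum of two independent variables with laws $F_{TW}$ and $N(0,\sigma^2/\alpha^2)$.
\end{theorem}

\section{The interpolating model}\label{s2}

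Both $M_\alpha$ and $K_\lambda$ have the form
\[
K(x,y)=\int\frac{\theta}{1+\theta}f_xf_y\,dm,
\]
where $m$ is a $\sigma$-finite measure, $\theta$ is a positive function and the $f_x$ are real functions. In both cases the easy quantity to compute is
\[
P(s;x,y)=\int\theta^sf_xf_y\,dm,\qquad\re s>0 .
\]

\begin{lemma}\label{fermi}
Suppose that $P(s;x,x)<\infty$ for all $x$ and all real $s>0$. Then
\begin{align}
K(x,y)&=\int_{-\infty}^\infty P(\tfrac12+i\tau;x,y)\frac{d\tau}{2\cosh\pi\tau},\label{f1}\\
|P(\tfrac12+i\tau;x,y)|^2&\le P(\tfrac12;x,x)P(\tfrac12;y,y),\label{f2}\\
|K(x,y)|^2&\le P(s;x,x)P(s;y,y),\qquad0<s\le1,\label{f3}\\
|K(x,y)-P(1;x,y)|^2&\le P(2;x,x)P(2;y,y).\label{f4}
\end{align}
\end{lemma}

\begin{proof}
The three inequalities follow from the Cauchy-Schwarz inequality, since
\[
|\theta^{1/2+i\tau}|=\theta^{1/2},\qquad\frac\theta{1+\theta}\le\min(1,\theta)\le\theta^s,\qquad0\le\theta-\frac\theta{1+\theta}\le\theta^2 .
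\]
The Fourier transform $\int e^{i\tau u}(\cosh\pi\tau)^{-1}d\tau=1/\cosh(u/2)$, taken at $u=\log\theta$, gives
\[
\frac\theta{1+\theta}=\int_{-\infty}^\infty\frac{\theta^{1/2+i\tau}}{2\cosh\pi\tau}\,d\tau .
\]
As $\theta^{1/2}f_xf_y$ is integrable, Fubini's theorem yields (\ref{f1}).
\end{proof}

For $M_\alpha$ we have $\theta=e^{\alpha r}$ and $P(s;x,y)=A(\alpha s;x,y)$, where, for $\re z>0$,
\begin{equation}\label{airy}
\begin{split}
A(z;x,y)&=\int_{-\infty}^\infty e^{zr}\Ai(x+r)\Ai(y+r)\,dr\\
&=\frac1{\sqrt{4\pi z}}\exp\Big(\frac{z^3}{12}-\frac{z(x+y)}2-\frac{(x-y)^2}{4z}\Big).
\end{split}
\end{equation}
This known identity, see \cite{Ok}, is quickly checked. With $a>0$ and $w=a+ik$, the contour integral defining $\Ai$ reads $e^{ar}\Ai(x+r)=\frac1{2\pi}\int e^{w^3/3-xw}e^{-ikr}dk$. Plancherel's theorem then gives
\[
A(2a;x,y)=\frac1{2\pi}e^{2a^3/3-a(x+y)}\int_{-\infty}^\infty e^{-2ak^2-ik(x-y)}dk .
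\]
This is (\ref{airy}) for $z>0$, and both sides are analytic in $\re z>0$.

\begin{proof}
(Theorem \ref{thmA}). The kernel $M_\alpha$ is continuous by (\ref{f1}) and (\ref{f2}). By (\ref{f3}) with $s=1$,
\begin{equation}\label{Mb}
|M_\alpha(x,y)|\le(4\pi\alpha)^{-1/2}e^{\alpha^3/12-\alpha(x+y)/2}.
\end{equation}
Write $M_\alpha=BB^*$ with $B(x,r)=(1+e^{-\alpha r})^{-1/2}\Ai(x+r)$. Since $\int_t^\infty M_\alpha(x,x)dx<\infty$, the operator $B$ is Hilbert-Schmidt from $L^2(\mathbb R)$ to $L^2(t,\infty)$. Hence $M_\alpha$ is trace class on $L^2(t,\infty)$. The kernel $\Ai(x+r)$ is unitary on $L^2(\mathbb R)$, because the Fourier transform $e^{ik^3/3}$ of $\Ai$ has modulus one. Thus $0\le M_\alpha\le I$. A Hermitian, locally trace class kernel between $0$ and $I$ defines a determinantal process, \cite[Theorem 3]{So}. By (\ref{Mb}), its last particle has distribution function $F_\alpha$.

Now insert $x=\ell_\alpha(u)$ and $y=\ell_\alpha(v)$ in (\ref{f4}). Since $e^{-\alpha x}=\sqrt{4\pi\alpha^3}\,e^{-u}$, we get
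\[
\Big|\frac1\alpha M_\alpha(x,y)-\exp\Big(\frac{\alpha^3}{12}-\frac{u+v}2-\frac{(u-v)^2}{4\alpha^3}\Big)\Big|\le\sqrt{2\pi\alpha^3}\,e^{2\alpha^3/3-u-v}.
\]
This gives the kernel limit in (\ref{toG}). By (\ref{Mb}), $\alpha^{-1}|M_\alpha(x,y)|\le e^{\alpha^3/12-(u+v)/2}$, so the determinants converge as well.

For $\alpha\ge1$ we have $e^{\alpha r}/(1+e^{\alpha r})\le e^r$. Dominated convergence gives the kernel limit in (\ref{toTW}). Finally, (\ref{f3}) with $s=1/\alpha$ gives $|M_\alpha(u,v)|\le e^{-(u+v)/2}$, so again the determinants converge.
\end{proof}

\section{The MNS-model}\label{s3}

We use Mehler's formula \cite[18.18.28]{DLMF} in the form
\begin{multline*}
\sum_{n=0}^\infty e^{-(n+1/2)z}h_n(x)h_n(y)e^{-(x^2+y^2)/2}\\
=\frac1{\sqrt{2\pi\sinh z}}\exp\Big(-\frac{(x+y)^2}4\tanh\frac z2-\frac{(x-y)^2}4\coth\frac z2\Big).
\end{multline*}
Here $\re z>0$, and the square root is continued analytically from $z>0$. Lemma \ref{fermi} therefore applies to $K_\lambda$, with $m$ the counting measure and
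\begin{equation}\label{mehler}
P(s;x,y)=\frac{\beta\lambda^s}{\sqrt{2\pi\sinh\mu s}}\exp\Big(-\frac{(x+y)^2}4\beta^2\tanh\frac{\mu s}2-\frac{(x-y)^2}4\beta^2\coth\frac{\mu s}2\Big).
\end{equation}

\begin{proof}
(Theorem \ref{thmB}). Let $x=x_N(\xi)$ and $y=x_N(\eta)$, with $\xi,\eta$ in a compact set, and fix $s$ with $\re s>0$. We have $\mu\to0$, $\mu^3N=\alpha^3$, $\delta_N=\mu/(2\sqrt\alpha)$ and $\log\lambda=\mu N+o(1)$. Also,
\begin{align*}
\frac{(x+y)^2}4&=\mu N+\frac{\alpha(\xi+\eta)}2-\frac{\alpha^3}{12}+o(1),\\
\beta^2\tanh\frac{\mu s}2&=\frac{\tanh(\mu s/2)}{\tanh(\mu/2)}=s-\frac{\mu^2}{12}(s^3-s)+O(\mu^4).
\end{align*}
Multiplying these two expansions, we find
\[
s\log\lambda-\frac{(x+y)^2}4\beta^2\tanh\frac{\mu s}2\to\frac{(\alpha s)^3}{12}-\frac{\alpha s(\xi+\eta)}2 .
\]
Since $\beta^2\sim2/\mu$, the remaining terms in (\ref{mehler}) satisfy
\[
\frac{(x-y)^2}4\beta^2\coth\frac{\mu s}2\to\frac{(\xi-\eta)^2}{4\alpha s},\qquad
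\frac{\delta_N\beta}{\sqrt{2\pi\sinh\mu s}}\to\frac1{\sqrt{4\pi\alpha s}} .
\]
Comparison with (\ref{airy}) shows that
\begin{equation}\label{Plim}
\delta_NP(s;x,y)\to A(\alpha s;\xi,\eta),
\end{equation}
uniformly in $\xi,\eta$. By (\ref{f2}) and the case $s=1/2$ of (\ref{Plim}), the left side of (\ref{Plim}) is bounded on the line $\re s=1/2$, uniformly in $N,\xi,\eta$. The same bound holds for the limit. Now apply (\ref{f1}) to both kernels. By dominated convergence,
\begin{multline*}
\sup_{\xi,\eta}|\delta_NK_\lambda(x,y)-M_\alpha(\xi,\eta)|\\
\le\int_{-\infty}^\infty\sup_{\xi,\eta}\big|\delta_NP(\tfrac12+i\tau;x,y)-A(\alpha(\tfrac12+i\tau);\xi,\eta)\big|\frac{d\tau}{2\cosh\pi\tau}\to0 .
\end{multline*}
This proves (\ref{main}).

For every real $\xi$ we have $x^2\ge\mu N+\alpha\xi-\alpha^3/12$, and hence
\[
\delta_NP(1;x,x)=\frac{\delta_N\lambda e^{-x^2}}{2\sqrt\pi\sinh(\mu/2)}\le\frac{e^{\alpha^3/12-\alpha\xi}}{\sqrt{4\pi\alpha}} .
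\]
By (\ref{f3}), the rescaled kernels satisfy (\ref{dom}) uniformly in $N$. The last assertion of the theorem follows.
\end{proof}

\begin{remark}
The same argument gives the bulk limit, Theorem 1.8 of \cite{J}. If $\mu=1/(cN)$, $\lambda=e^{1/c}-1$ and $\delta=\pi/(2N\sqrt c)$, then (\ref{mehler}) shows that
\[
\delta P(s;\delta\xi,\delta\eta)\to\lambda^s\sqrt{\frac{\pi c}{4s}}\,e^{-\pi^2c(\xi-\eta)^2/4s}=\int_0^\infty(\lambda e^{-u^2/c})^s\cos(\pi(\xi-\eta)u)\,du .
\]
Hence $\delta K_\lambda(\delta\xi,\delta\eta)\to\int_0^\infty(1+\lambda^{-1}e^{u^2/c})^{-1}\cos(\pi(\xi-\eta)u)\,du$, uniformly on compact sets.
\end{remark}

\section{Largest eigenvalue for deformed GUE}\label{s4}

We start from an exact formula, see \cite{BH} and \cite[section 2]{J01}. For fixed $y_1,\dots,y_N$, the eigenvalues of (\ref{def}) form a determinantal process with kernel
\begin{equation}\label{BH}
K_N(u,v)=\frac1{(2\pi i)^2S}\int_\gamma dz\int_\Gamma dw\,\frac{e^{((w-v)^2-(z-u)^2)/2S}}{w-z}\prod_{j=1}^N\frac{w-y_j}{z-y_j}.
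\end{equation}
The contour $\gamma$ winds once counterclockwise around the $y_j$, and $\Gamma$ is an upward vertical line to its right. Given a number $w_c>\max y_j$, put
\[
\kappa=\alpha N^{-1/6},\qquad a_j=\frac\kappa{w_c-y_j},\qquad v_c=w_c+S\sum_{j=1}^N\frac1{w_c-y_j}.
\]

\begin{proposition}\label{det}
Let the $y_j$ and $w_c$ be deterministic, depending on $N$, and suppose that
\begin{equation}\label{hyp}
\max_ja_j\to0,\qquad\sum_ja_j^3\to1,\qquad\varepsilon_N:=N^{1/3}-\sum_ja_j^2\to0 .
\end{equation}
Then $\mathbb P[\lambda_{\max}\le v_c+t\alpha/\sqrt N]\to F_{TW}(t)$ for every $t$.
\end{proposition}

\begin{proof}
In (\ref{BH}) substitute $w=w_c+\kappa\omega$, $z=w_c+\kappa\zeta$, $u=v_c+\xi\alpha/\sqrt N$ and $v=v_c+\eta\alpha/\sqrt N$. We drop the factor $e^{((w_c-v)^2-(w_c-u)^2)/2S}$, which cancels in all determinants. Then $\alpha K_N/\sqrt N$ becomes
\begin{equation}\label{Kt}
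\tilde K_N(\xi,\eta)=\frac1{(2\pi i)^2}\iint\frac{\Phi(\omega)}{\Phi(\zeta)}\frac{e^{\xi\zeta-\eta\omega}}{\omega-\zeta}\,d\omega\,d\zeta,
\end{equation}
where
\[
\Phi(\omega)=e^{N^{1/3}\omega^2/2}\prod_{j=1}^N(1+a_j\omega)e^{-a_j\omega}.
\]
By (\ref{hyp}), uniformly on compact sets,
\begin{equation}\label{Philim}
\log\Phi(\omega)=\frac{\varepsilon_N\omega^2}2+\frac{\omega^3}3\sum_ja_j^3+O\Big(\sum_ja_j^4\Big)\to\frac{\omega^3}3 .
\end{equation}

Let $\xi,\eta\ge t$. As $\sum a_j\to\infty$ by (\ref{hyp}), we can take $N$ so large that $t+\sum a_j\ge1$ and all the poles $-1/a_j$ lie to the left of $-1$. In (\ref{Kt}) we may then integrate $\omega$ over $\mathcal C_+$ and $\zeta$ over $\mathcal C_-$, where
\[
\mathcal C_\pm=\{\pm\max(1,|r|)+ir\,;\,r\in\mathbb R\},
\]
both oriented upwards. Indeed, between the line $\re\omega=1$ and $\mathcal C_+$ we have $\re\omega^2\le-2(|\im\omega|-\re\omega)$, so $|\Phi(\omega)e^{-\eta\omega}|\le e^{-|\im\omega|}\prod|1+a_j\omega|$. To the left of $\mathcal C_-$ we have $\re\zeta^2\ge0$, so $|e^{\xi\zeta}/\Phi(\zeta)|\le e^{\re\zeta}/\prod|1+a_j\zeta|$. Neither deformation has a contribution from infinity.

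It remains to find an integrable majorant. On the diagonals the Gaussian factor of $\Phi$ has modulus one. Thus $h(r)=\log|\Phi(r\pm ir)|$, $r\in\mathbb R$, satisfies $h(0)=0$ and
\begin{equation}\label{key}
-h'(r)=\sum_j\frac{2a_j^3r^2}{1+2a_jr+2a_j^2r^2}\ge\sum_j\frac{a_j^3r^2}{(1+a_j|r|)^2}.
\end{equation}
Let $b=\sqrt{8(|t|+1)}$. For large $N$ we have $\max a_j\le1/b$ and $\sum a_j^3\ge1/2$. Then (\ref{key}) gives $h'\le0$ everywhere, and $h'(r)\le-b^2/8=-(|t|+1)$ for $|r|\ge b$. Using (\ref{Philim}) on the two vertical segments, we conclude that
\[
|\Phi(\omega)|^{\pm1}\le Ce^{-(|t|+1)|\re\omega|},\qquad\omega\in\mathcal C_\pm,
\]
where $C$ depends only on $t$. On the contours we also have $|\omega-\zeta|\ge2$, $|e^{-\eta\omega}|\le e^{-\eta+|t|\re\omega}$ and $|e^{\xi\zeta}|\le e^{-\xi-|t|\re\zeta}$. The integrand in (\ref{Kt}) is therefore at most $C^2e^{-\xi-\eta}e^{-\re\omega+\re\zeta}$ in modulus.

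This one bound shows that $\tilde K_N$ satisfies (\ref{dom}) uniformly in $N$, and that
\[
\tilde K_N(\xi,\eta)\to\frac1{(2\pi i)^2}\int_{\mathcal C_-}d\zeta\int_{\mathcal C_+}d\omega\,\frac{e^{\omega^3/3-\eta\omega-\zeta^3/3+\xi\zeta}}{\omega-\zeta}=K_{\text{Airy}}(\xi,\eta).
\]
For the last equality, write $(\omega-\zeta)^{-1}=\int_0^\infty e^{-r(\omega-\zeta)}dr$ and recognize the two Airy integrals. The Fredholm determinants converge, which proves the proposition.
\end{proof}

\begin{proof}
(Theorem \ref{thmC}). By (\ref{cut}), all the $y_j$ lie in $[-T_N,T_N]$ with probability tending to one. We may therefore assume that they have law $\nu_N$. Take $w_c$ from (\ref{wc}) and put $\varphi(y)=\rho/(w_c-y)$. Then $\varphi\to1$ uniformly on $[-T_N,T_N]$, and
\[
a_j=N^{-1/3}\varphi(y_j),\qquad v_c=w_c+\frac\rho N\sum_j\varphi(y_j),\qquad\mathbb E\,\varphi(y_1)^2=1,\qquad\mathbb E\,v_c=R(N).
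\]
The first two conditions in (\ref{hyp}) hold for every choice of the $y_j$ in $[-T_N,T_N]$. The variable $\varepsilon_N=N^{-2/3}\sum(1-\varphi(y_j)^2)$ has mean zero and variance $O(N^{-1/3})$. Hence the event $E_N=\{|\varepsilon_N|\le N^{-1/12}\}$ has probability tending to one. Proposition \ref{det} applies to every sequence of configurations in $E_N$, and $F_{TW}$ is continuous. It follows that
\begin{equation}\label{unif}
\sup_{y\in E_N}\sup_t\big|\mathbb P[\lambda_{\max}\le v_c+t\alpha/\sqrt N\mid y]-F_{TW}(t)\big|\to0 .
\end{equation}

Next let $g(y)=\rho(\varphi(y)-\varphi(0))=y\varphi(0)\varphi(y)$. Then
\[
Y_N:=\frac{\sqrt N}\alpha(v_c-R(N))=\frac1{\alpha\sqrt N}\sum_j\big(g(y_j)-\mathbb E\,g(y_j)\big).
\]
Since $g(y)=y(1+o(1))$ uniformly on $[-T_N,T_N]$, the variance of $g(y_1)$ tends to $\sigma^2$, and $|g|=o(\sqrt N)$. By Lindeberg's theorem, $Y_N$ converges in distribution to a variable $Y$ with law $N(0,\sigma^2/\alpha^2)$. Together with (\ref{unif}) this gives
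\[
\mathbb P\Big[\frac{\lambda_{\max}-R(N)}{\alpha/\sqrt N}\le t\Big]=\mathbb E\,F_{TW}(t-Y_N)+o(1)\to\mathbb E\,F_{TW}(t-Y).
\]
The limit is the distribution function of the sum in the theorem.
\end{proof}

\end{document}
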